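\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{Exact Forms and K-Cycles on Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We simplify the proof of Lott's theorem that forms of middle degree give
nontrivial equivariant K-cycles on limit sets of Kleinian groups, with
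quasiconformally invariant classes. We also show that the underlying signature
cycle exists on every oriented even-dimensional conformal manifold, with no
assumption of a spectral gap.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

Let $\Gamma$ be a discrete group of orientation-preserving isometries of
hyperbolic space $\Hyp^{n+1}$. The sphere $S^n$ is divided into the limit set
$\Lambda$ and the domain of discontinuity $\Omega$. Although $\Lambda$ is
usually a fractal, one can look for a signature operator on it, meaning a
canonical cycle for $\KK^\Gamma_*(C(\Lambda);\C)$ that commutes exactly with
$\Gamma$.

Connes and Sullivan found such a cycle for quasicircles
\cite[Chapter IV.3]{Connes}, and Lott treated higher dimensions \cite{Lott}.
For $n=2k$ he starts from the operator $F$ of Connes, Sullivan and Teleman
\cite{CST} on the square-integrable $k$-forms of a conformal $2k$-manifold $X$.
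He proves that $F$ is a K-cycle, that it represents the signature class, and
that its class is a quasiconformal invariant. Taking $X\subset\Omega$ and
applying the boundary map, he obtains explicit nontorsion classes on $\Lambda$.
These statements are spread over \cite[Sections 7--9]{Lott} and make up the main
result of that paper. We collect them, in a stronger form, in Theorem
\ref{main}.

For closed manifolds, the cycle and its quasiconformal invariance are in
\cite{CST}; see also Hilsum \cite{Hilsum}. The difficulty in \cite{Lott} is that
$X$ is not compact. Lott works with the Green's operator of a complete metric,
and so has to assume that the Laplacian on $k$-forms has a spectral gap
\cite[Assumption 7.11]{Lott}. In the examples this is checked by the spectral
theory of hyperbolic metrics. For quasiconformal invariance he differentiates
the Hodge projections along a path of measurable conformal structures, and
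solves operator-valued differential equations to see that compactness persists.
Nontriviality comes from spectral sequences.

We work with the closure $E$ of the differentials of compactly supported forms,
rather than with $F$. The K-cycle conditions then become one statement:
\[
\text{\em multiplication by $a\in C_0(X)$ is compact from the closed forms to
$L^2/E$.}
\]
This statement is local, and it involves the topology of $L^2$ but not the inner
product. It can therefore be checked in a Euclidean chart, where it follows from
Rellich's lemma. For the same reason it is automatically preserved by
quasiconformal maps, and along the homotopy that compares two conformal
structures. The Green's operator, the gap and the differential equations are not
needed. Lott leaves open whether his assumption is necessary; we find that for
the cycle, its class and its invariance it is not. We also find that being a
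relative cycle is a quasiconformally invariant property, which holds for every
domain of discontinuity in $S^2$.

Section \ref{background} has the statement of the theorem and the standard facts
that we use. Section \ref{isotropic} has two lemmas about Hilbert spaces. In
Section \ref{cycle} we construct the cycle, identify its class and prove
quasiconformal invariance. In Section \ref{boundary} we pass to the boundary,
using a reflection in place of spectral theory. In Section \ref{limit} we turn
to limit sets, and prove nontriviality by restricting to two small balls.

The compactness statement above is a version of the div-curl lemma of Murat and
Tartar \cite{Murat}, whose connection with commutators is well known
\cite{CLMS}. Flat parametrices in charts are used for closed manifolds in
\cite[Section 2]{Hilsum}. The idea that a change of conformal structure acts
through operators commuting with the functions is from \cite{CST}, and our
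homotopy is an operator version of the interpolation in
\cite[Proposition 2.2]{Hilsum}. Several short computations of \cite{Lott} are
kept. They are proved here, and credited where they occur. We do not discuss the
other topics of \cite{Lott}, such as KMS states, the computation of the whole
K-homology group and $p$-summability.

\section{Conformal manifolds and K-cycles} \label{background}

In this section we define $F$, recall some background and state the theorem.
Spaces are Hausdorff and second countable, $\Gamma$ is a countable group, and
$k\ge1$.

\subsection{The operator $F$}

Let $X$ be an oriented $2k$-manifold with a conformal structure, on which
$\Gamma$ acts by orientation-preserving conformal diffeomorphisms. The complex
Hilbert space $H=L^2(X;\Lambda^k)$ and its grading $\gamma=i^k*$ depend only on
the conformal structure and the orientation. The Hermitian form
\begin{equation} \label{form}
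\langle\omega,\gamma\omega'\rangle=i^k\int_X\omega\wedge\overline{\omega'}
\end{equation}
depends only on the orientation. Put
\[
E=\overline{d\,C_c^\infty(X;\Lambda^{k-1})}\subset H.
\]
Stokes' theorem gives $E\perp\gamma E$. Let $P$ be the orthogonal projection
onto $E$, and put
\begin{equation} \label{defs}
Z=(\gamma E)^\perp,\qquad \cH=Z\cap\gamma Z,\qquad F=P-\gamma P\gamma .
\end{equation}
Then $H=E\oplus\cH\oplus\gamma E$ and $Z=E\oplus\cH$. The operator $F$ is odd
and self-adjoint, it commutes with $\Gamma$, and $1-F^2$ is the projection
$P_\cH$ onto $\cH$. By (\ref{form}), $Z$ is the space of $L^2$-forms that are
closed as distributions. Hence $\cH$ consists of the closed and coclosed
$L^2$-forms. We write $\cH_\pm$ for its even and odd parts.

\subsection{Standard facts}

Let $A$ be a $\Gamma$-$C^*$-algebra with an invariant ideal $J$. Suppose that
$A$ and $\Gamma$ are represented covariantly, by even operators, on a graded
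Hilbert space $(H,\gamma)$. An odd self-adjoint $F\in B(H)$ that commutes with
$\Gamma$ is a {\em relative cycle} for $(A,J)$ if $[F,a]$ is compact for
$a\in A$ and $a(1-F^2)$ is compact for $a\in J$. When $A=J$ we call it a
{\em cycle}. It has a class in $\KK_0^\Gamma(J;\C)$, the even K-homology of the
maximal cross-product $J\rtimes\Gamma$.

Throughout, $\overline X$ denotes a locally compact $\Gamma$-space that contains
$X$ as an invariant open set with compact complement $Y$. Relative cycles on $X$
refer to $A=C_0(\overline X)$ and $J=C_0(X)$. Besides basic Sobolev and Hodge
theory, we use the following three facts.

\medskip\noindent
{\bf A. The boundary map} (\cite{BD}, \cite[Chapters 5 and 8]{HR}).
If $C(Y)\rtimes\Gamma$ is nuclear then there is a natural six-term exact
sequence, containing
\[
\KK_0^\Gamma(C_0(\overline X);\C)\longrightarrow\KK_0^\Gamma(C_0(X);\C)
\stackrel{\partial}{\longrightarrow}\KK_1^\Gamma(C(Y);\C).
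\]
The last group is $\Ext(C(Y)\rtimes\Gamma)$. If a relative cycle $F$ is a
partial isometry then $\partial[F]=[\sigma_+]-[\sigma_-]$. Here $\sigma_\pm$ are
the homomorphisms to the Calkin algebras of $\Ker(F)_\pm$ obtained by lifting to
$C_0(\overline X)\rtimes\Gamma$ and compressing. We assume nuclearity whenever
we write $\partial$. It holds if $\Gamma$ is trivial. It also holds for limit
sets, since a discrete group of M\"obius transformations acts amenably on the
sphere \cite{ADR}.

\medskip\noindent
{\bf B. The signature class} (\cite[Chapters 10 and 11]{HR}).
For a complete metric on $X$, the operator $D=d+d^*$ is essentially self-adjoint
on $C_c^\infty(X;\Lambda^*)$. It is odd for the signature grading, whose overall
sign we choose so that it extends $\gamma$. The operator $D(1+D^2)^{-1/2}$ is a
nonequivariant cycle for $C_0(X)$. Its class, the signature class, is
independent of the metric and compatible with restriction to open subsets. For a
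ball it is $\pm2^k$ times a generator of $\KK_0(C_0(\R^{2k});\C)\cong\Z$.

\medskip\noindent
{\bf C. Quasiconformal maps} (\cite{Vaisala}).
An orientation-preserving homeomorphism $\phi$ is quasiconformal if
$\phi\in W^{1,2k}_{loc}$ and $|D\phi|^{2k}\le K\det D\phi$ almost everywhere,
for some constant $K$. Its inverse is then quasiconformal. Both maps preserve
null sets, are differentiable almost everywhere and satisfy the change of
variables formula.

\subsection{The theorem}

For a round sphere $S$ of dimension $2k-1$, let
\[
W(S)=d\,H^{1/2}(S;\Lambda^{k-1})\subset H^{-1/2}(S;\Lambda^k),
\]
with the norm $\|\triangle^{-1/4}\omega\|_{L^2}$. Let $W_\pm(S)$ be the positive
and negative spectral subspaces of $(-i)^kd*$ in $W(S)$. The {\em Toeplitz
operator} of a smooth function on $W_\pm(S)$ is multiplication by the function,
followed by the spectral projection.

\begin{theorem} \label{main}
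Let $X$ be any oriented conformal $2k$-manifold with a $\Gamma$-action as above.

\noindent
1. $(H,\gamma,F)$ is a cycle for $C_0(X)$. Its class
$[X]\in\KK_0^\Gamma(C_0(X);\C)$ becomes the signature class when $\Gamma$ is
forgotten.

\noindent
2. If $\phi:X'\to X$ is an equivariant quasiconformal homeomorphism then
$\phi_*[X']=[X]$. If $\phi$ extends to an equivariant homeomorphism
$\overline{X'}\to\overline X$ then $\phi_*\partial[X']=\partial[X]$, and $F$ is
a relative cycle if and only if $F'$ is.

\noindent
3. $F$ is a relative cycle, so that $\partial[X]=[\sigma_+]-[\sigma_-]$ on
$\cH_\pm$, in each of the following cases. In {\rm(b)--(d)}, $\overline X$ is a
closed subset of $S^{2k}$.
\begin{itemize}
\item[(a)] $\overline X$ is a smooth manifold with boundary $Y$, and the
conformal structure comes from a smooth metric on $\overline X$.
\item[(b)] $X$ is a disjoint union of round open balls in $S^{2k}$.
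\item[(c)] $S^{2k}-X$ is a point or a round sphere of codimension at least two.
\item[(d)] $k=1$ and $X$ is any open subset of $S^2$.
\item[(e)] For some complete metric in the conformal class, every element of $E$
has an $L^2$-primitive, and every $a\in C_0(\overline X)$ is a uniform limit on
$X$ of bounded smooth functions $a_j$ with $|da_j|\in C_0(X)$.
\end{itemize}

\noindent
4. Let $\Gamma\subset\Isom^+(\Hyp^{2k+1})$ be discrete. If $\Lambda=S^{2k}$ then
$[S^{2k}]$ is nontorsion. If $X$ is an invariant union of components of $\Omega$
with $\emptyset\ne X\ne\Omega$, and $\overline X=X\cup\Lambda$, then
$\partial[X]\in\KK_1^\Gamma(C(\Lambda);\C)$ is nontorsion.

\noindent
5. Let a quasiconformal homeomorphism $\phi$ of $S^{2k}$ conjugate a discrete
group $\Gamma'\subset\Isom^+(\Hyp^{2k+1})$ to another such group $\Gamma$. Let
$X'$ be an invariant union of components of $\Omega'$ that are round balls
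$B_j$, and put $X=\phi(X')$. Then $\Gamma'$ acts unitarily on
$\bigoplus_jW_\pm(\partial B_j)$, the Toeplitz operators on these spaces define
extensions $\tau_\pm$ of $C(\Lambda')\rtimes\Gamma'$, and
\[
\partial[X]=(\phi|_{\Lambda'})_*\left([\tau_+]-[\tau_-]\right)
\in\KK_1^\Gamma(C(\Lambda);\C).
\]
\end{theorem}

Case (e) is the hypothesis of \cite[Assumptions 7.11 and 8.8]{Lott}. Cases
(a)--(c) contain the examples in which Lott verifies it. We include (e) so that
no generality is lost, but nothing else depends on it.

\section{Isotropic subspaces} \label{isotropic}

In this section we express the K-cycle conditions without orthogonal
projections, and deduce an invariance property.

Let $(H,\gamma)$ be any graded Hilbert space with an even covariant
representation of $A$ and $\Gamma$. Let $E$ be a closed $\Gamma$-invariant
subspace with $E\perp\gamma E$. Define $Z$, $\cH$ and $F=F_E$ by (\ref{defs}).

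\begin{definition}
$E$ is {\em admissible} for $(A,J)$ if
\begin{align}
a:Z\to H/E\quad&\text{is compact for all }a\in J, \tag{L}\\
a:E\to H/E\quad&\text{is compact for all }a\in A. \tag{R}
\end{align}
\end{definition}

When $A=J$, condition (L) implies condition (R).

\begin{lemma} \label{criterion}
$F_E$ is a relative cycle if and only if $E$ is admissible.
\end{lemma}
\begin{proof}
Condition (R) says that $(1-P)aP$ is compact for all $a\in A$. Taking adjoints,
this is equivalent to the compactness of all $[P,a]$. Since $F=P-\gamma P\gamma$
and $P=(F^2+F)/2$, it is equivalent to the compactness of all $[F,a]$. When this
holds, the operator $(1-P)a(P+P_\cH)$ of condition (L) equals
$aP_\cH=a(1-F^2)$ modulo compact operators.
\end{proof}

\begin{lemma} \label{transport}
Let $T:H\to H'$ be a bounded invertible operator that intertwines the actions of
$A$ and $\Gamma$ and satisfies $T^*\gamma'T=\gamma$. If $E$ is admissible then
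so is $TE$, and $[F_{TE}]=[F_E]$ in $\KK_0^\Gamma(J;\C)$.
\end{lemma}
\begin{proof}
The space $Z$ is the annihilator of $E$ for the form
$\langle\cdot,\gamma\,\cdot\rangle$, and $T$ preserves this form. Thus $T$
carries $E\subset Z\subset H$ to the corresponding spaces for $TE$. This proves
the first claim.

Write $T=U|T|$. Both $U$ and $|T|$ intertwine the actions, because $T$ and $T^*$
do. Comparing the polar decompositions of the two sides of
$\gamma'T\gamma=(T^*)^{-1}$ gives
\[
\gamma'U\gamma=U,\qquad \gamma|T|\gamma=|T|^{-1}.
\]
Hence $|T|^t\gamma|T|^t=\gamma$, and by the first claim $E_t=|T|^tE$ is
admissible for $t\in[0,1]$. If $V_t:E\to H$ is the restriction of $|T|^t$ then
the projection onto $E_t$ is $V_t(V_t^*V_t)^{-1}V_t^*$, which is norm-continuous
in $t$. So $F_{E_t}$ is an operator homotopy from $F_E$ to $F_{E_1}$. The even
unitary $U$ carries $F_{E_1}$ to $F_{TE}$.
\end{proof}

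\section{The K-cycle of a conformal manifold} \label{cycle}

In this section we return to forms on $X$ and prove parts 1 and 2 of Theorem
\ref{main}.

\subsection{Local compactness}

\begin{proposition} \label{local}
For every $a\in C_0(X)$, the map $a:Z\to H/E$ is compact.
\end{proposition}
\begin{proof}
By uniform approximation and a partition of unity, we may take
$a\in C_c^\infty(O)$, where $O$ is a coordinate ball on which the metric is
comparable to the Euclidean one. Regard $O$ as a subset of $\R^{2k}$, and let
$d^*$ and $R=(1+\triangle)^{-1}$ be the Euclidean operators. By the Fourier
transform, $R$ commutes with $d$, and both $R$ and $d^*R$ are bounded from $L^2$
to $H^1$. For $\omega\in Z$ we have $d(a\omega)=da\wedge\omega$. Expanding
$a\omega=(dd^*+d^*d+1)R(a\omega)$ gives
\[
a\omega=d\eta+\beta,\qquad \eta=d^*R(a\omega),\qquad
\beta=d^*R(da\wedge\omega)+R(a\omega).
\]
Multiply by a function $b\in C_c^\infty(O)$ that is $1$ on $\supp(a)$. Then
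\[
a\omega=d(b\eta)+(b\beta-db\wedge\eta).
\]
The first term is in $E$, as one sees by mollifying $b\eta$. The second term is
supported in $\supp(b)$, and its $H^1$-norm is at most a constant times
$\|\omega\|$. Rellich's lemma finishes the proof.
\end{proof}

By Lemma \ref{criterion}, $(H,\gamma,F)$ is a cycle for $C_0(X)$.

\subsection{The class of the cycle}

The homotopy in this subsection is the one in \cite[Section 7.2]{Lott}.

\begin{proposition} \label{signature}
Nonequivariantly, $[X]$ is the signature class.
\end{proposition}
\begin{proof}
If $g$ is in the conformal class and $f$ is a proper smooth real function then
$(1+|df|_g^2)g$ is complete. We use this metric. Put
\[
\widehat E=L^2(X;\Lambda^{<k})\oplus E\subset L^2(X;\Lambda^*),
\]
with projection $\widehat P$. The operator
$\widehat F=\widehat P-\gamma\widehat P\gamma$ is the direct sum of $F$ and a
degenerate cycle. For compactly supported smooth forms,
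\[
\langle\widehat Pd\omega,\omega'\rangle=\langle\widehat P\omega,d^*\omega'\rangle .
\]
Indeed, if $\deg\omega<k$ then $\widehat P$ fixes $\omega$ and $d\omega$, and
otherwise both sides vanish. Adding the adjoint identity shows that
$\widehat P$ commutes with $D$. Hence $\widehat F$ commutes with
$G=D(1+D^2)^{-1/2}$ and anticommutes with
$G'=i\gamma G=e^{i\pi\gamma/4}Ge^{-i\pi\gamma/4}$. The operators
$F_t=\cos(t)\widehat F+\sin(t)G'$ therefore satisfy
\[
1-F_t^2=\cos^2(t)(1-\widehat F^2)+\sin^2(t)(1-G^2).
\]
They form an operator homotopy from $\widehat F$ to $G'$, and $G'$ is unitarily
equivalent to $G$.
\end{proof}

\subsection{Quasiconformal maps}

\begin{proposition} \label{qc}
If $\phi:X'\to X$ is quasiconformal then $\phi^*:H\to H'$ is bounded and
invertible, preserves the form (\ref{form}), and maps $E$ onto $E'$.
\end{proposition}
\begin{proof}
Almost everywhere, $|\phi^*\omega|^2\le K(|\omega|^2\circ\phi)\det D\phi$. By
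change of variables, $\phi^*$ is bounded and preserves (\ref{form}). Its inverse
is $(\phi^{-1})^*$.

The space $E$ is the closed span of the forms $du_1\wedge\dots\wedge du_k$ with
$u_i\in C_c^\infty(X)$. Each $u_i\circ\phi$ is a compactly supported function in
$W^{1,2k}$, so it is a $W^{1,2k}$-limit of functions
$v_{i,j}\in C_c^\infty(X')$. By H\"older's inequality,
$dv_{1,j}\wedge\dots\wedge dv_{k,j}$ converges in $L^2$ to
$\phi^*(du_1\wedge\dots\wedge du_k)$. Thus $\phi^*E\subset E'$, and the same
argument applies to $\phi^{-1}$.
\end{proof}

Let functions on $X$ or $\overline X$ act on $H'$ through $\phi$, and apply
Lemmas \ref{criterion} and \ref{transport} to $T=\phi^*$ and its inverse.
Together with the naturality of $\partial$, this proves part 2 of Theorem
\ref{main}.

\section{Passing to the boundary} \label{boundary}

In this section we prove part 3 of Theorem \ref{main}. When the boundary is
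smooth, we then express $\sigma_\pm$ in terms of forms on it.

\subsection{Relative cycles}

\begin{proposition} \label{relative}
In each of the cases {\rm(a)--(e)}, $F$ is a relative cycle.
\end{proposition}
\begin{proof}
Condition (L) is Proposition \ref{local}, so we have to check (R).

(a) Condition (R) is unaffected by passing to an equivalent norm, so we may take
the metric to be a product near $Y$, with normal coordinate $t$. Let $N$ be the
double of $\overline X$, with reflection $r$. Define $L:H(N)\to H(X)$ by
$L\omega=(\omega-r^*\omega)|_X$.

We claim that $L$ maps $E(N)$ to $E(X)$. If
$\eta\in C_c^\infty(N;\Lambda^{k-1})$ then $\zeta=\eta-r^*\eta$ pulls back to
zero on $Y$, so $dt\wedge\zeta=O(t)$. Let $\chi_\epsilon=\chi(t/\epsilon)$ be a
cutoff that is $0$ near $Y$ and $1$ outside the $\epsilon$-collar. Then
$d\chi_\epsilon\wedge\zeta$ is uniformly bounded and is supported in that
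collar. Hence $d(\chi_\epsilon\zeta)\to d\zeta=L\,d\eta$ in $H(X)$, which proves
the claim.

Extend $a\in C_0(\overline X)$ to $\tilde a\in C_0(N)$. The map in (R) is the
composition
\[
E(X)\longrightarrow E(N)\stackrel{\tilde a}{\longrightarrow}H(N)/E(N)
\stackrel{L}{\longrightarrow}H(X)/E(X),
\]
where the first arrow is extension by zero. The middle arrow is compact by
Proposition \ref{local}.

(b) The operator $(1-P)aP$ is a direct sum over the balls, and each summand is
compact by (a). A summand does not change when a constant is added to $a$, so
its norm is at most the oscillation of $a$ on the ball. If there are infinitely
many balls then their radii tend to zero, and so do the oscillations. (This
device appears in \cite[Section 10.3]{Lott}.)

(c) A closed submanifold of codimension at least two has zero capacity, i.e.\
$C_c^\infty(X)$ is dense in $H^1(S^{2k})$. So $H$ and $E$ are the same for $X$
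as for $S^{2k}$, as is remarked in \cite[Section 7.3]{Lott}. Apply Proposition
\ref{local} to $S^{2k}$.

(d) Let $V$ be the closure of $C_c^\infty(X)$ in $H^1(S^2)$. Since $V+\C$ is
closed and $d$ is bounded below on $H^1(S^2)/\C$, the map $d:V\to E$ is onto,
and hence open. For $a\in C^\infty(S^2)$ and $u\in V$ we have
$a\,du=d(au)-u\,da$, with $au\in V$. The map $u\mapsto u\,da$ is compact by
Rellich's lemma. (For the corresponding fact about Bergman spaces of plane
domains, see \cite{ACM}.)

(e) Here we follow the idea of \cite[Section 7.2]{Lott}. For $\omega\in E$, let
$\eta$ be its primitive of least $L^2$-norm. It is orthogonal to the closed
forms, so $d^*\eta=0$, and $\omega\mapsto\eta$ is bounded by the closed graph
theorem. By the interior elliptic estimate and Rellich's lemma, this map is
compact into $L^2$ of any compact set. If $a$ is bounded and smooth with
$|da|\in C_0(X)$, it follows that $\omega\mapsto da\wedge\eta$ is compact. Now
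$a\omega=d(a\eta)-da\wedge\eta$. Completeness provides compactly supported
cutoffs $\chi_j\to1$ with $\|d\chi_j\|_\infty\to0$. Mollifying $\chi_ja\eta$
shows that $d(a\eta)\in E$.
\end{proof}

\subsection{Boundary values}

In this subsection we are in case (a), with inclusion $\iota:Y\to\overline X$.
By the trace theorem there is a bounded linear map $\theta\mapsto\tilde\theta$
that extends forms in $H^{1/2}(Y;\Lambda^{k-1})$ to $H^1$-forms supported in a
compact collar. If $\omega\in H$ and $d\omega\in L^2$ then $\omega$ has the usual
boundary value $\iota^*\omega\in H^{-1/2}(Y;\Lambda^k)$, given by
\begin{equation} \label{stokes}
\int_Y\iota^*\omega\wedge\theta=
\int_X\left(d\omega\wedge\tilde\theta+(-1)^k\omega\wedge d\tilde\theta\right).
\end{equation}
It is independent of the extension. The map $\iota^*$ commutes with $d$ and with
multiplication by $C_c^\infty(\overline X)$. It is bounded on $Z$ and vanishes
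on $E$.

The next proposition is the identification of \cite[Section 8.5]{Lott}, which is
modelled on \cite{BDT}. The injectivity that we assume follows from the
cohomological hypothesis made there.

\begin{proposition} \label{toeplitz}
Suppose that $\iota^*$ is injective on $\cH$. Then it maps $\cH_\pm$
isomorphically onto closed subspaces $W_\pm\subset H^{-1/2}(Y;\Lambda^k)$. For
$a\in C_c^\infty(\overline X)$, it conjugates $P_\cH a|_{\cH_\pm}$ to
$P_{W_\pm}a|_{W_\pm}$ modulo compact operators.
\end{proposition}
\begin{proof}
The space $\iota^*\cH=\iota^*Z$ consists of closed forms, and it contains
$dH^{1/2}$ because $d\theta=\iota^*d\tilde\theta$. By Hodge theory on $Y$, the
subspace $dH^{1/2}$ is closed and has finite codimension in the closed forms. So
$\iota^*\cH$ is closed, and the first claim follows.

Let $\omega_j\to0$ weakly in $\cH_\pm$, and let $\beta_j$ be the component of
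$a\omega_j$ in $\gamma E$. Then
\[
a\,\iota^*\omega_j-\iota^*P_\cH a\omega_j=\iota^*\beta_j .
\]
By Proposition \ref{relative}, $\beta_j\to0$ in norm. Since $a\omega_j-\beta_j$
is closed, $d\beta_j=da\wedge\omega_j\to0$ weakly in $L^2$. The map
$\theta\mapsto\tilde\theta$ is compact into $L^2$, so (\ref{stokes}) shows that
$\iota^*\beta_j\to0$ in norm. Thus $a\iota^*-\iota^*P_\cH a$ is compact on
$\cH_\pm$. Now apply $P_{W_\pm}$.
\end{proof}

\noindent
{\bf Remark : } With the inner product of $\cH_\pm$ transported to $W_\pm$, this
is a unitary equivalence of extensions. One may also use the Sobolev inner
product, for which $a\mapsto(1+\triangle)^{1/4}a(1+\triangle)^{-1/4}$ is a
$*$-representation of $C(Y)$. For smooth $a$ it differs from multiplication by
a compact operator. The unitary part of $\iota^*$ then gives the equivalence.

\subsection{The case of a ball}

Let $X$ be the unit ball in $\R^{2k}$, with boundary $S$. We separate variables
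as in \cite[Section 8.3]{Lott}.

\begin{proposition} \label{ball}
$\iota^*$ is a unitary map from $\cH$ onto $W(S)$ that takes $\cH_\pm$ to
$W_\pm(S)$. In particular, $\Isom^+(\Hyp^{2k})$ acts unitarily on $W_\pm(S)$.
\end{proposition}
\begin{proof}
An element of $\cH$ is smooth and is the $L^2$-limit of its dilates. By the
Poincar\'e lemma these have the form $d\beta$, with $\beta$ smooth on the closed
ball. Hence $\iota^*\cH\subset W(S)$. If $\omega\in\cH$ and $\iota^*\omega=0$
then $\int_X\omega\wedge d\overline\beta=0$ for all such $\beta$. Letting
$d\beta\to\gamma\omega$ gives $\omega=0$. So $\iota^*$ is injective.

On coexact $(k-1)$-forms on $S$, the operator $(-i)^k{*d}$ is self-adjoint with
square $\triangle$. Let $\eta$ run over an orthonormal basis of eigenforms, with
eigenvalues $\lambda\neq0$. The forms $d\eta$ are an orthogonal basis of $W(S)$.
They have squared norm $|\lambda|$ and lie in $W_{\sign\lambda}(S)$.

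In the coordinate $s=\log|x|$, the punctured ball is conformal to the cylinder
$(-\infty,0)\times S$. There $d\eta=\lambda\gamma(ds\wedge\eta)$, so
\[
\omega_\eta=d(e^{|\lambda|s}\eta)=
e^{|\lambda|s}(|\lambda|+\lambda\gamma)(ds\wedge\eta).
\]
These forms are mutually orthogonal, have squared norm $|\lambda|$, and satisfy
$\gamma\omega_\eta=\sign(\lambda)\,\omega_\eta$. Cutting off
$e^{|\lambda|s}\eta$ near $s=-\infty$ shows that $\omega_\eta$ is an $L^2$-limit
of closed forms on the whole ball. Thus $\omega_\eta\in\cH_{\sign\lambda}$.
Since $\iota^*\omega_\eta=d\eta$, the first claim follows. The second holds
because $\Isom^+(\Hyp^{2k})$ acts unitarily on $\cH_\pm$ and commutes with
$\iota^*$.
\end{proof}

\section{Cycles on limit sets} \label{limit}

In this section we prove parts 4 and 5 of Theorem \ref{main}, and go through the
families of groups considered in \cite{Lott}.

\subsection{Nontriviality}

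\begin{proof}[Proof of part 4]
A class is nontorsion if it is so after forgetting $\Gamma$, so we work
nonequivariantly. By Proposition \ref{signature} and Fact B, the restriction of
$[X]$ to a ball in $X$ is nontorsion. This settles the case $\Lambda=S^{2k}$.

In the other case $X$ is open and closed in $\Omega$, so we can regard $[X]$ as
a class on $\Omega$ that vanishes on $\Omega-X$. By naturality its boundary is
unchanged. If $m\,\partial[X]=0$ then $m[X]$ is the restriction of a class
$c\in\KK_0(C(S^{2k});\C)$, and $c$ restricts to zero on a round ball in
$\Omega-X$. The orientation-preserving M\"obius group is connected, so it fixes
$c$, and it is transitive on round balls. Hence $c$ also restricts to zero on a
ball in $X$. This forces $m=0$.
\end{proof}

\subsection{Deformations of round components}

\begin{proof}[Proof of part 5]
By part 2 we may assume that $\phi$ is the identity. By case (b) of part 3,
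$\partial[X]=[\sigma_+]-[\sigma_-]$. By Proposition \ref{ball}, boundary values
give an equivariant unitary map
\[
\cH_\pm=\bigoplus_j\cH_\pm(B_j)\longrightarrow\bigoplus_jW_\pm(\partial B_j).
\]
Let $a\in C^\infty(S^{2k})$, and let $K_j$ be the difference, on the $j$th
summand, between $P_\cH a$ and the Toeplitz operator of $a$. We must show that
$\bigoplus_jK_j$ is compact. Each $K_j$ is compact by Proposition
\ref{toeplitz}, and it vanishes for constant $a$. Let $f_j$ be an
orientation-preserving M\"obius map from the unit ball to $B_j$ that takes
center to center. It is a homothety on the boundary, so it preserves the
spectral projections. Since multiplication on $H^{-1/2}$ is bounded by the
$C^1$-norm,
\[
\|K_j\|\le C\,\|a\circ f_j-a(f_j(0))\|_{C^1},
\]
with $C$ independent of $j$. The right-hand side tends to zero with the radius
of $B_j$.
\end{proof}

This completes the proof of Theorem \ref{main}.

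\medskip\noindent
{\bf Example 1 : } Let $\Gamma'\subset\Isom^+(\Hyp^{2k})$ have limit set
$S^{2k-1}$. Let it act on $S^{2k}$ as a Fuchsian group, and take $X'$ to be one
of the two hemispheres. Then $[\tau_+]-[\tau_-]$ is a nontorsion class in
$\KK_1^{\Gamma'}(C(S^{2k-1});\C)$. For a quasiFuchsian deformation, its
pushforward to $\Lambda$ is the nontorsion class $\partial[X]$. By part 2, this
class is also represented directly on the harmonic forms of the quasiball $X$.
When $k=1$, the spaces $W_\pm$ are spanned by the forms $e^{im\theta}d\theta$
with $\pm m>0$. We then have the classical Toeplitz extensions carried to a
quasicircle, as in \cite[Chapter IV.3]{Connes}.

\medskip\noindent
{\bf Example 2 : } Let $\Gamma'\subset\Isom^+(\Hyp^{2k+1})$ be convex-cocompact,
with a convex core whose boundary is nonempty and totally geodesic. All
components of $\Omega'$ are round balls. So part 5 describes $\partial[X]$ for
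any quasiconformal deformation $\Gamma$, where $X$ is the preimage of a
component of $\Omega/\Gamma$. By part 4 the class is nontorsion if
$\Omega/\Gamma$ is disconnected. By Thurston's hyperbolization theorem and
\cite[Theorem 8.1]{Marden}, every acylindrical convex-cocompact hyperbolic
$3$-manifold with nonempty incompressible boundary is such a deformation.

\subsection{When the sphere-at-infinity is odd-dimensional}

If the limit set is the whole sphere then Example 1 applies. The other cycles of
\cite[Section 10]{Lott} are obtained as follows. Let
$\Gamma'\subset\Isom^+(\Hyp^{2k+2})$ preserve a family of components of
$\Omega'$ that are round balls $B_j\subset S^{2k+1}$. The spheres $\partial B_j$
lie in $\Lambda'$. Each carries the cycle $F_j$ of part 1, and $F_j^2=1$ because
$S^{2k}$ has no harmonic $k$-forms. For $a\in C(\Lambda')$, the norm of the
compact operator $[F_j,a]$ is at most twice the oscillation of $a$ on
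$\partial B_j$. Hence $\bigoplus_jF_j$ is a cycle for
$\KK_0^{\Gamma'}(C(\Lambda');\C)$. The same estimate applies to intervals in
$S^1$, with $F_j$ exchanging the two endpoints.

For a quasiconformal deformation of $\Gamma'$, the cycle is defined in
\cite{Lott} to be the pushforward of this one by the homeomorphism of limit
sets. In the quasiFuchsian case it is the pushforward of the cycle of $S^{2k}$,
and so its class is nontorsion by part 4.

\end{document}
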